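\documentclass[12pt]{article}
\usepackage{amsmath}
\newcommand{\ab}{\bar\alpha}
\newcommand{\cN}{{\cal N}}
\newcommand{\cD}{{\cal D}}
\newcommand{\cS}{{\cal S}}
\newcommand{\cU}{{\cal U}}

\begin{document}

\begin{center}
STRANGE-QUARK VECTOR CURRENT TRANSITION FORM FACTORS\\
OF $\pi^0$, $\eta$ AND $\eta'$ AT THREE LOOPS IN QCD
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The strange-quark vector current transition form factors $F^s_{\gamma P}$ are derived at large momentum transfer in three-flavour QCD. For $\eta$ and $\eta'$ the sum $F^s_{\gamma P}+\frac12F^{EM}_{\gamma P}$ is free of the flavour-singlet and gluon distribution amplitudes to all orders, and we obtain it through $\alpha_s^3$. For $\pi^0$ the strange form factor only starts at this order. Both cases need a three-gluon term, which we express, for arbitrary virtualities of the two currents, through known moments of polarized deep-inelastic scattering. It vanishes for the asymptotic distribution amplitude and falls at least as fast as $Q^{-2}(\ln Q^2)^{-293/81}$. Exact sum rules follow. They give resonance approximations which use no $\omega$-$\phi$ mixing angle. We also show which parity-violating asymmetry measures these form factors.
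\end{abstract}

\section{Introduction}

Parity-violating electron scattering has turned the strange vector form factors (FF's) of the nucleon into measured quantities \cite{KM,AM}. Much less is known about the current $\bar s\gamma_\mu s$ in mesons, where an early study is the kaon-loop estimate of the $\rho\to\pi$ transition \cite{GM}.

Dubni\v{c}kov\'a, Dubni\v{c}ka, Pancheri and Pek\'arik \cite{DDPP} introduced the strange counterparts $F^s_{\gamma P}(t)$ of the electromagnetic (EM) transition FF's of $P=\pi^0,\eta,\eta'$ and predicted them in a unitary and analytic model. They assumed $F^s_{\gamma P}(0)=0$, a fall-off like $t^{-3}$, and Jaffe's relations \cite{Jaffe} for the $\omega$ and $\phi$ couplings. How to measure the FF's was left open.

Later work bears on the same matrix elements. The flavour structure at low energy has been treated with the anomaly, vector-meson dominance and dispersion relations \cite{Hanhart,Tulin,Gan}, and the $\gamma Z$ transition with anomaly sum rules \cite{CKOT}. At large $Q^2=-t$ the $\gamma\gamma^*$ and $\gamma Z$ FF's of $\eta$ and $\eta'$ were analysed at order $\alpha_s$ \cite{Agaev,AKN}. These results already imply that the first two assumptions of \cite{DDPP} fail for $\eta$ and $\eta'$. They depend, however, on the poorly known singlet and gluon distribution amplitudes (DA's), whose kernels are to our knowledge available only to two loops \cite{JS}.

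The EM FF of the pion is known to two loops for arbitrary virtualities \cite{NNLO,DV}, and to three loops for one real photon \cite{Feng,CJSW}. The calculation closest to ours is \cite{CJSW}. It includes the graphs with one photon on a closed quark loop, summed over the choice of that photon. The strange FF's need one of the two choices separately.

Our approach is to keep the flavours of both currents open. One combination of the strange and EM FF's then contains only the kernel of the pion FF and a three-gluon term, and conformal symmetry fixes the latter. With $\ab=\alpha_s(Q)/\pi$, the main results are
\begin{align}
Q^2\Big[F^s_{\gamma P}+\tfrac12F^{EM}_{\gamma P}\Big]
&=\sum_{n=0,2,\dots}\Big[\tfrac53\,c_n(\ab)+2d_n\ab^3\Big]\chi_n(Q),
\qquad P=\eta,\eta', \label{main1}\\
Q^2F^s_{\gamma\pi^0}&=6\,\ab^3\sum_{n=2,4,\dots}d_n\,\varphi^u_n(Q), \label{main2}
\end{align}
up to $O(\ab^4)$ and power corrections. Here $\chi_n$ and $\varphi_n^u$ are Gegenbauer moments of the octet and pion DA's. The coefficients $c_n$ and $d_n$ are given in (\ref{cn}) and (\ref{dn}), and $d_0=0$. We compute no new loop integral: the multi-loop input is taken from \cite{Feng,BMSS,BCK}.

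Section 2 collects what is needed about the EM FF's. Section 3 derives the normalization, the asymptotic behaviour and the sum rules of the strange FF's, and ends with explicit approximations. Their measurement and the limits of the results are discussed in Section 4.

\section{EM pseudoscalar-meson transition form factors}

We work in QCD with three flavours and $m_u=m_d$, at lowest order in the EM coupling, and we neglect the width of $\eta'$. For the currents $J^i_\mu=\bar q_i\gamma_\mu q_i$, $i=u,d,s$, define
\begin{equation}
i\int d^4z\,e^{iq_1z}\langle0|TJ^i_\mu(z)J^j_\nu(0)|P(q_1+q_2)\rangle
=\epsilon_{\mu\nu\alpha\beta}q_1^\alpha q_2^\beta\,F^{ij}(q_1^2,q_2^2),
\label{def}
\end{equation}
so that $F^{ij}(t_1,t_2)=F^{ji}(t_2,t_1)$. With the charges $e_j=(\frac23,-\frac13,-\frac13)$,
\begin{equation}
F^i_{\gamma P}(t)=\sum_je_jF^{ij}(t,0),\qquad
F^{EM}_{\gamma P}=\sum_ie_iF^i_{\gamma P}=F^{I=1}_{\gamma P}+F^{I=0}_{\gamma P},
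\label{Fi}
\end{equation}
where
\begin{equation}
F^{I=1}_{\gamma P}=\tfrac12(F^u_{\gamma P}-F^d_{\gamma P}),\qquad
F^{I=0}_{\gamma P}=\tfrac16(F^u_{\gamma P}+F^d_{\gamma P})-\tfrac13F^s_{\gamma P}.
\label{iso}
\end{equation}
Phases are chosen so that $F^{EM}_{\gamma P}(0)>0$.

In the chiral limit the anomaly \cite{WZW} fixes, for a Goldstone boson with flavour matrix $\lambda_P=\lambda_3$ or $\lambda_8$,
\begin{equation}
F^{ij}(0,0)=3K\,\delta^{ij}(\lambda_P)_{ii},\qquad K=\frac1{4\pi^2f_\pi},
\label{anom}
\end{equation}
in the normalization $f_\pi=92.2$ MeV. For $\pi^0$ this requires only $m_u=m_d=0$.

At large $Q_k^2=-q_k^2$ the FF's factorize into massless hard kernels and twist-two DA's \cite{ERBL}. We expand the DA of flavour $i$ as
\begin{equation}
\varphi^i(x,\mu)=\sum_{n=0,2,\dots}\varphi^i_n(\mu)\,\psi_n(x),\qquad
\psi_n=6x(1-x)C_n^{3/2}(2x-1),
\end{equation}
with $\langle0|\bar q_i\gamma_\mu\gamma_5q_i|P(p)\rangle=i\varphi_0^ip_\mu$. As usual, $\sum_n|\varphi^i_n|$ is assumed to converge. The Born term is $F^{ij}=\delta^{ij}\sum_n\varphi^i_nB_n$, where
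\begin{equation}
B_n(Q_1^2,Q_2^2)=2\int_0^1\frac{\psi_n(x)\,dx}{xQ_1^2+(1-x)Q_2^2}.
\label{Bn}
\end{equation}
For even $n$ this function is symmetric in its arguments, and $B_n(Q^2,0)=6/Q^2$.

The pion has $\varphi^d=-\varphi^u$, $\varphi^s=0$ and $\varphi^u_0=f_\pi$. Its EM FF is
\begin{equation}
Q^2F^{EM}_{\gamma\pi^0}=2\sum_nc_n(\ab)\,\varphi_n^u(Q).
\label{piEM}
\end{equation}
For three flavours, in the $\overline{\rm MS}$ scheme at $\mu=Q$, Table I of \cite{Feng} gives, after division by 6,
\begin{equation}
\begin{aligned}
c_0&=1-\tfrac53\ab-10.53\,\ab^2-99.98\,\ab^3,\\
c_2&=1+1.366\,\ab+2.729\,\ab^2-69.14\,\ab^3,\\
c_4&=1+3.884\,\ab+24.72\,\ab^2+113.7\,\ab^3.
\end{aligned}
\label{cn}
\end{equation}
The higher $c_n$ follow from the analytic kernels of \cite{Feng,CJSW}. A non-singlet moment with $n\geq2$ behaves at large $Q$ as ${\rm const}\cdot\ab^{\gamma_n}+O(\ab)$, where \cite{ERBL}
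\begin{equation}
\gamma_2=\tfrac{50}{81},\qquad\gamma_4=\tfrac{364}{405},\qquad\gamma_n>1\quad(n\geq6).
\label{gam}
\end{equation}

For $\eta$ and $\eta'$ one has $\varphi^d=\varphi^u$. We call $\chi=\varphi^u-\varphi^s$ the octet DA. It evolves like the pion DA. In terms of the octet and singlet decay constants,
\begin{equation}
\chi_0=\sqrt3f^8_P,\qquad\varphi^s_0=\sqrt{\tfrac23}\,f^0_P-\tfrac2{\sqrt3}f^8_P .
\label{dec}
\end{equation}
One writes $f^8_{\eta}=f^8\cos\theta_8$, $f^8_{\eta'}=f^8\sin\theta_8$, $f^0_\eta=-f^0\sin\theta_0$ and $f^0_{\eta'}=f^0\cos\theta_0$. Three-flavour lattice QCD gives \cite{RQCD}
\begin{equation}
\begin{aligned}
f^8&=115.0(2.8)\ {\rm MeV},&\theta_8&=-25.8(2.3)^\circ,\\
f^0(2\,{\rm GeV})&=100.1(3.0)\ {\rm MeV},&\theta_0&=-8.1(1.8)^\circ.
\end{aligned}
\label{lat}
\end{equation}

\section{Strange pseudoscalar-meson transition form factors}

The strange FF of \cite{DDPP} is the function $F^s_{\gamma P}$ in (\ref{Fi}). For $\eta$ and $\eta'$ the matrix $F^{ij}$ is invariant under $u\leftrightarrow d$, and (\ref{iso}) becomes
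$$
F^{I=1}_{\gamma P}=\tfrac12(F^{uu}-F^{ud}),\qquad
3F^{I=0}_{\gamma P}=\tfrac16(F^{uu}+F^{ud})-\tfrac13F^{us}-F^s_{\gamma P}.
$$
Eliminating $F^{uu}$ we get, for every $t$ and any $m_s$,
\begin{equation}
F^s_{\gamma P}=\tfrac13F^{I=1}_{\gamma P}-3F^{I=0}_{\gamma P}+R_P,\qquad
R_P=\tfrac13\big[F^{ud}(t,0)-F^{us}(t,0)\big].
\label{id}
\end{equation}
With $R_P=0$ this is the familiar quark-model counting (cf.\ \cite{Hanhart,Gan}). The behaviour of $R_P$ at large $Q^2$ is found below.

\medskip
We begin with the normalization. The tensor in (\ref{def}) is transverse for any $F^{ij}$, so conservation of strangeness says nothing about $F^s_{\gamma P}(0)$. From (\ref{anom}) one has instead
\begin{equation}
F^s_{\gamma\pi^0}(0)=0\quad(m_{u,d}=0),\qquad
F^s_{\gamma\eta}(0)=\frac{2K}{\sqrt3}=2F^{EM}_{\gamma\eta}(0)\quad(m_{u,d,s}=0).
\label{norm}
\end{equation}
For equal quark masses $\eta'$ is a flavour singlet, so $F^{ij}=A\delta^{ij}+A'$. Then (\ref{Fi}) gives $F^s_{\gamma\eta'}=-\frac12F^{EM}_{\gamma\eta'}$ at all $t$. A zero at $t=0$ is thus a property of the pion only, and it comes from chiral symmetry.

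\medskip
We turn to the asymptotic behaviour. In a graph for the hard kernel, each current lies either on the open quark line which enters the meson or on a closed loop. Massless lines do not distinguish flavours. Therefore, at twist two and to all orders in $\alpha_s$,
\begin{equation}
F^{ij}=\delta^{ij}\big(\cN[\varphi^i]+\cS\big)+\cD[\varphi^j]+\cD'[\varphi^i]+\cU .
\label{top}
\end{equation}
Here $\cN$, $\cD$ and $\cD'$ are flavour-independent linear functionals. In $\cN$ both currents are on the open line. In $\cD$ the first current is on a closed loop and the second on the open line, and in $\cD'$ the roles are reversed. In $\cS$ the currents share a closed loop, and in $\cU$ they are on different closed loops. The terms $\cS$ and $\cU$ depend on the singlet and gluon DA's, but not on $i$ or $j$.

Since $\sum_je_j=0$, both $\cD'$ and $\cU$ drop out of (\ref{Fi}):
\begin{equation}
F^s_{\gamma P}=-\tfrac13\big(\cN[\varphi^s]+\cS\big)+\cD\Big[\sum_je_j\varphi^j\Big],\qquad
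F^{EM}_{\gamma P}=\sum_ie_i^2\,\cN[\varphi^i]+\tfrac23\cS .
\label{two}
\end{equation}
For the pion, $\cS=0$ and $\sum_je_j\varphi^j=\varphi^u$, so that
\begin{equation}
F^s_{\gamma\pi^0}=\cD[\varphi^u],\qquad F^{EM}_{\gamma\pi^0}=\tfrac13\cN[\varphi^u].
\label{pi}
\end{equation}
Comparison with (\ref{piEM}) gives $\cN[\psi_n]=6c_n/Q^2$ for a real photon. For $\eta$ and $\eta'$ we have $\sum_je_j\varphi^j=\chi/3$ and $F^{EM}_{\gamma P}=\frac59\cN[\varphi^u]+\frac19\cN[\varphi^s]+\frac23\cS$. Hence
\begin{equation}
F^s_{\gamma P}+\tfrac12F^{EM}_{\gamma P}=\tfrac5{18}\cN[\chi]+\tfrac13\cD[\chi],\qquad
R_P=\tfrac13\cD[\chi].
\label{eta}
\end{equation}
The singlet and gluon DA's have cancelled. The only unknown in (\ref{pi}) and (\ref{eta}) is $\cD$.

\medskip
We now show that, for any ratio of the two virtualities,
\begin{equation}
\cD[\psi_n]=\ab^3d_n\,B_n(Q_1^2,Q_2^2)+O(\ab^4),\qquad \cD'=\cD+O(\ab^4),
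\label{D}
\end{equation}
with the constants
\begin{equation}
d_n=\frac1{128N_F}\,\Delta C^{d_{abc},(3)}_{g_1,q}(N=n+1).
\label{dn}
\end{equation}
Here $\Delta C^{d_{abc},(3)}_{g_1,q}(N)$ is the $d_{abc}d^{abc}$ part of the coefficient of $(\alpha_s/4\pi)^3$ in the $N$-th moment of the quark coefficient function of the structure function $g_1$. It is given in closed form in Section 7 of \cite{BMSS}. Its overall factor $N_F$ counts the flavours in the closed loop. With the charges restored, this factor becomes $e_q\sum_fe_f$, while the Born term is $e_q^2$. The derivation has three steps.

First, $\cD$ starts at three loops. A closed loop carrying a colour-singlet vector current cannot be joined to the open line by one gluon, because of colour, or by two, because of charge conjugation. The lowest graphs have three gluons, in the colour state $d_{abc}$, running from the loop to the open line. They contain no other quark loop, so their sum does not depend on the number of flavours. As there is no term of lower order, this sum is also unaffected by the renormalization of the coupling and of the operators, and by the choice of the $\gamma_5$ scheme.

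Second, we may therefore evaluate it after adding spectator flavours until the theory has a weakly coupled fixed point \cite{BZ}. There the conformal light-cone expansion holds \cite{COPE}; its use for the pion FF goes back to \cite{MMP}. It states the following. In the product of two collinear primary fields at $z$ and $0$, with conformal spins $j_1$ and $j_2$, a primary operator $O_n$ of conformal spin $j_n$ and all its total derivatives enter only through
\begin{equation}
C_n\int_0^1du\;u^{j_n+j_1-j_2-1}(1-u)^{j_n-j_1+j_2-1}\,O_n(uz),
\label{cope}
\end{equation}
multiplied by powers of $z$ fixed by the dimensions and spins. Only the constant $C_n$ is dynamical, and the two fields need not be identical.

We apply this to $J^s_\mu(J^u_\nu-J^d_\nu)$, for which (\ref{top}) reduces to $\cD[\varphi^u-\varphi^d]$. The FF is carried by the part antisymmetric in transverse $\mu,\nu$. Transverse components of conserved currents have $j_1=j_2=\frac32$, whatever their flavour. The twist-two primaries which contribute are the non-singlet axial operators, one for each even $n$, with $j_n=n+2+O(\alpha_s)$. Up to a change of scheme $1+O(\alpha_s)$, their matrix elements are the Gegenbauer moments. Because $C_n=O(\alpha_s^3)$, the anomalous dimensions and the change of scheme first matter at order $\alpha_s^4$. At order $\alpha_s^3$, therefore, (\ref{cope}) differs from the corresponding Born term only by a constant factor. This is the first relation in (\ref{D}). The second follows because $\cD'$ is $\cD$ with $Q_1^2\leftrightarrow Q_2^2$, and $B_n$ is symmetric.

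Third, (\ref{cope}) is an operator statement, so the same constants multiply the Born terms in a forward matrix element. There $O_n$ gives the moment $N=n+1$ of $g_1$. For two EM currents, (\ref{top}) assigns the charge factor $e_q\sum_fe_f$ to $\cD+\cD'$. Thus $2d_n\ab^3=(\ab/4)^3\Delta C^{d_{abc},(3)}_{g_1,q}(n+1)/N_F$, which is (\ref{dn}).

\medskip
We use two properties of this coefficient function, given in eqs.\ (1084)--(1086) of the arXiv version of \cite{BMSS}. Its first moment vanishes. In momentum-fraction space it has no plus distributions, and the coefficient of its endpoint $\delta$ function is $\frac{40}9N_F\,\kappa$ for three colours, where
$$
\kappa=4+10\zeta_2+\tfrac{14}3\zeta_3-\tfrac25\zeta_2^2-\tfrac{80}3\zeta_5=-2.675 .
$$
Consequently the $d_n$ are bounded, and
\begin{equation}
d_0=0,\qquad\lim_{n\to\infty}d_n=\tfrac5{144}\kappa=-0.0929 .
\label{dlim}
\end{equation}
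The limit checks the normalization of (\ref{dn}). Large $n$ probes the endpoint of the kernel, where the virtual current acts through the on-shell quark FF. The closed-loop part of that FF is $\frac{20}9\kappa(\alpha_s/4\pi)^3=\frac5{144}\kappa\ab^3$ \cite{QFF}, in agreement with (\ref{dlim}).

Inserting (\ref{D}) at $Q_2^2=0$ into (\ref{eta}) and (\ref{pi}) proves (\ref{main1}) and (\ref{main2}). Since $d_0=0$, the leading term of (\ref{main1}) is fully explicit:
\begin{equation}
F^s_{\gamma P}=-\frac12F^{EM}_{\gamma P}
+\frac{5f^8_P}{\sqrt3\,Q^2}\Big[1-\frac53\ab-10.53\,\ab^2-99.98\,\ab^3\Big]+(n\geq2\ {\rm terms}).
\label{expl}
\end{equation}
At $\alpha_s=0.21$ the bracket is $1-0.111-0.047-0.030$. The two- and three-loop terms together are about $70\%$ of the one-loop correction.

The equality $\cD=\cD'$ also shows that the strange kernel is one half of the photon-singlet kernel of \cite{CJSW}. In terms of the function $K_{\gamma S}$ in eq.\ (10) of that paper, (\ref{main2}) reads
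$$
Q^2F^s_{\gamma\pi^0}=\frac5{18}\Big(\frac{\alpha_s}{4\pi}\Big)^3\int_0^1dx\,\frac{K_{\gamma S}(x)}{x(1-x)}\,\varphi^u(x,Q).
$$

By (\ref{gam}) and (\ref{dlim}), only $n=2$ and $n=4$ contribute to $\cD$ above the level $\ab^4$ as $Q\to\infty$:
\begin{equation}
\begin{aligned}
Q^2F^s_{\gamma\pi^0}&=6\ab^3\big[d_2\varphi^u_2(Q)+d_4\varphi^u_4(Q)\big]+O(\ab^4),\\
Q^2R_P&=2\ab^3\big[d_2\chi_2(Q)+d_4\chi_4(Q)\big]+O(\ab^4).
\end{aligned}
\label{as}
\end{equation}
Both quantities are $O(\ab^{3+50/81})$, that is, $O\big((\ln Q^2)^{-293/81}\big)$. To this accuracy (\ref{id}) gives the strange FF's of $\eta$ and $\eta'$ from EM FF's alone, whatever the mixing and the gluon content of these mesons. The FF's themselves fall as $1/Q^2$, because the Born term of (\ref{two}) gives
\begin{equation}
L_P\equiv\lim_{Q^2\to\infty}Q^2F^s_{\gamma P}=-2\varphi^s_0(\infty).
\label{L}
\end{equation}
We use (\ref{dec}), (\ref{lat}) and $f^0(\mu)\simeq f^0(\infty)[1+2\alpha_s(\mu)/3\pi]$ \cite{Agaev}, with $\alpha_s(2\,{\rm GeV})=0.30$. This yields $L_\eta\simeq0.217$ GeV and $L_{\eta'}\simeq-0.268$ GeV.

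For equal virtualities one can go one order further. Then $(q_1-q_2)\cdot(q_1+q_2)=0$, and the only twist-two operator which contributes is the axial current. The three-loop term vanishes, and $\cD+\cD'=2\cD$ is the Born term multiplied by the singlet coefficient $C_{SI}$ of the Bjorken sum rule \cite{Larin}. This coefficient, which accompanies $e_q\sum_fe_f$, is $C_{SI}=\frac{10}{27}(11-\frac23n_f)\ab^4$ \cite{BCK}. With $n_f=3$ and $B_0=2/Q^2$ we obtain for the pion
\begin{equation}
\sum_je_jF^{sj}(-Q^2,-Q^2)=\frac{10}3\,\frac{f_\pi}{Q^2}\,\big[\ab^4+O(\ab^5)\big].
\label{sym}
\end{equation}
This does not depend on the shape of the DA. Creating the $s\bar s$ pair thus costs powers of $\alpha_s$, and not the two extra powers of $t$ assumed in \cite{DDPP}.

\medskip
We next use analyticity. All the FF's above vanish at large $Q^2$, and we take them to obey the standard unsubtracted dispersion relation $F(-Q^2)=\frac1\pi\int ds\,{\rm Im}F(s)/(s+Q^2)$. Multiplying by $Q^2$ and using (\ref{main1}) and (\ref{as}), we find
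\begin{align}
&\int ds\;{\rm Im}\,F^s_{\gamma\pi^0}=0,\label{sr1}\\
&\int ds\;{\rm Im}\Big[F^s_{\gamma P}-\tfrac13F^{I=1}_{\gamma P}+3F^{I=0}_{\gamma P}\Big]=0,\qquad P=\eta,\eta',\label{sr2}\\
\frac1\pi&\int ds\;{\rm Im}\Big[F^s_{\gamma P}+\tfrac12F^{EM}_{\gamma P}\Big]=\frac5{\sqrt3}f^8_P=
\begin{cases}+299(9)\ {\rm MeV},&\eta,\\-144(12)\ {\rm MeV},&\eta'.\end{cases}\label{sr3}
\end{align}
The integrals are defined with the factor $Q^2/(s+Q^2)$, $Q^2\to\infty$. The errors come from (\ref{lat}), without correlations. These sum rules hold at physical quark masses and have no radiative corrections.

For the pion there is also a prediction at small $t$, which follows as in the one-loop chiral calculation of the EM FF \cite{BBC}. Consider the anomalous vertex \cite{WZW} of a photon, a neutral meson with flavour matrix ${\rm diag}(P_u,P_d,P_s)$, and a meson pair $(q_i\bar q_j)(q_j\bar q_i)$. It is proportional to the trace of the charge matrix with the antisymmetrized product of the three meson matrices,
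$$
w_{ij}=2(e_iP_i-e_jP_j)+e_jP_i-e_iP_j .
$$
For $\pi^0$, with ${\rm diag}(1,-1,0)$, this gives $w_{ud}=w_{us}=w_{ds}=1$. The pion pair contributes $Kt(1-4m_\pi^2/t)^{3/2}/(96\pi f_\pi^2)$ to ${\rm Im}F^{EM}_{\gamma\pi^0}$ \cite{BBC,HKLNS}. The strange current couples to $u\bar s$ and $d\bar s$ with charge $-1$, and not to pions. Hence, at one loop,
$$
{\rm Im}F^s_{\gamma\pi^0}=-\frac{Kt}{48\pi f_\pi^2}\Big(1-\frac{4m_K^2}t\Big)^{3/2}.
$$
Counterterms of this order are at most linear in $t$. The coefficient $\lambda_2$ of $t^2$ in $F^s_{\gamma\pi^0}$ is therefore
\begin{equation}
\lambda_2=\frac1\pi\int_{4m_K^2}^\infty\frac{ds}{s^3}\,{\rm Im}F^s_{\gamma\pi^0}
=-\frac{K}{480\pi^2f_\pi^2m_K^2}=-0.028\ {\rm GeV}^{-5}.
\label{curv}
\end{equation}

\medskip
Finally we saturate these constraints with narrow resonances,
$$
F^s_{\gamma P}(t)\simeq\sum_V\frac{b_Vm_V^2}{m_V^2-t}.
$$
Unlike the preceding results, this step is a model. Let $a_\phi$ be the corresponding $\phi$ coefficient in the EM FF. Neglecting the coupling of $\phi$ to the $u$ and $d$ currents, we have
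$$
b_\phi=-3a_\phi,\qquad
a_\phi^2=\frac{9\,\Gamma(\phi\to P\gamma)\,\Gamma(\phi\to e^+e^-)}{4\pi\alpha^3m_\phi k^3},
$$
where $k$ is the photon energy. We take $\Gamma(\phi\to e^+e^-)=1.27$ keV and $\Gamma(\phi\to P\gamma)=5.6$, $55.3$, $0.264$ keV for $\pi^0,\eta,\eta'$ \cite{PDG}. The signs of $a_\phi$ are $-,-,+$, as in \cite{DDPP}.

For the pion, (\ref{norm}) and (\ref{sr1}) require $\sum b_V=\sum b_Vm_V^2=0$, so at least three poles are needed. With $\omega$, $\phi$ and $\omega'$ the solution is unique:
\begin{equation}
F^s_{\gamma\pi^0}(t)\simeq-b_\phi\,
\frac{(m_\phi^2-m_\omega^2)(m_{\omega'}^2-m_\phi^2)\;t}{(m_\omega^2-t)(m_\phi^2-t)(m_{\omega'}^2-t)} .
\label{mod1}
\end{equation}
The strange coupling of $\omega$ is now an output. For $\eta$ and $\eta'$ we keep the two lowest $s\bar s$ states and impose (\ref{L}):
\begin{equation}
F^s_{\gamma P}(t)\simeq\frac{b_\phi m_\phi^2}{m_\phi^2-t}+\frac{L_P-b_\phi m_\phi^2}{m_{\phi'}^2-t}.
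\label{mod2}
\end{equation}
With $m_{\omega'}=1.41$ GeV and $m_{\phi'}=1.68$ GeV the values, in ${\rm GeV}^{-1}$, are
\begin{equation}
\begin{aligned}
\pi^0&:& b_\phi&=+0.030,& b_\omega&=-0.021;\\
\eta&:& b_\phi&=+0.155,& F^s_{\gamma\eta}(0)&=+0.17;\\
\eta'&:& b_\phi&=-0.160,& F^s_{\gamma\eta'}(0)&=-0.20 .
\end{aligned}
\label{num}
\end{equation}

Two quantities which were not used as input test these approximations. Equation (\ref{mod1}) gives $\lambda_2=-0.030\ {\rm GeV}^{-5}$, to be compared with (\ref{curv}). The closeness is partly accidental, since moving the third pole to $1.68$ GeV gives $-0.038\ {\rm GeV}^{-5}$. The anomaly of the octet axial current, saturated by $\eta$ and $\eta'$, extends (\ref{norm}) to $\sum_Pf^8_PF^s_{\gamma P}(0)=1/(2\sqrt3\pi^2)=0.029$. The values (\ref{num}) give $0.028$.

\section{Conclusions and discussion}

At large $Q^2$ the strange transition FF's of $\eta$ and $\eta'$ follow, through three loops, from their EM FF's and octet DA's. The strange FF of $\pi^0$ is a pure three-gluon effect at leading order. The same three-gluon term (\ref{D}), obtained here for arbitrary virtualities, controls the error of the relation (\ref{id}). The normalization and asymptotics assumed in \cite{DDPP} are replaced by (\ref{norm}), (\ref{as}) and (\ref{L}), and the mixing assumption by the sum rule (\ref{sr1}).

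The FF's can be measured in principle, by the method used for the nucleon \cite{KM,AM}. Consider $e^+e^-\to P\gamma$ with longitudinally polarized electrons. The final state is odd under charge conjugation, so the hadronic axial current does not contribute. The vector part of the weak neutral current has the FF
$$
F^Z_{\gamma P}=F^{I=1}_{\gamma P}-\tfrac12F^s_{\gamma P}-2\sin^2\theta_W\,F^{EM}_{\gamma P}.
$$
For $t\ll M_Z^2$ the Born amplitude for electron chirality $h$ is proportional to $F^{EM}_{\gamma P}+g_hG_Ft\,F^Z_{\gamma P}/(\sqrt2\pi\alpha)$, with $g_L-g_R=-\frac12$. For $\eta$ and $\eta'$, (\ref{id}) gives $F^{I=1}_{\gamma P}=\frac3{10}(F^s_{\gamma P}+3F^{EM}_{\gamma P}-R_P)$, and so
\begin{equation}
\frac{\sigma_L-\sigma_R}{\sigma_L+\sigma_R}
=-\frac{G_Ft}{2\sqrt2\pi\alpha}\left[\frac9{10}-2\sin^2\theta_W
-\frac15\,{\rm Re}\,\frac{F^s_{\gamma P}+\frac32R_P}{F^{EM}_{\gamma P}}\right].
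\label{ALR}
\end{equation}
Well above the resonances $R_P$ is suppressed. This one asymmetry then determines ${\rm Re}(F^s_{\gamma P}/F^{EM}_{\gamma P})$, with no isospin separation. For $\pi^0$ one needs also $F^{I=1}_{\gamma\pi^0}$, which isospin relates to the vector FF in $\tau\to\pi\gamma\nu_\tau$. The prefactor in (\ref{ALR}) is only $1.8\times10^{-4}\,t/{\rm GeV}^2$ in size, so the experiment would be very demanding.

The results have several limits.
\begin{itemize}
\item The constants $d_2,d_4,\dots$ are fixed by (\ref{dn}), but we have not evaluated them numerically. The logarithmic fall-off after (\ref{as}) is an upper bound. It is attained if $d_2$ and the coefficient of $\ab^{\gamma_2}$ in the second moment are non-zero. The leading term of (\ref{expl}), eq.\ (\ref{sym}) and the sum rules do not depend on these constants.
\item Power corrections, including those from $m_s$ and the meson masses, are not included in (\ref{main1}) and (\ref{main2}). For $F^s_{\gamma\pi^0}$ and $R_P$ they may well exceed the small twist-two term at accessible $Q^2$.
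\item Isospin breaking is neglected, and heavy-quark contributions must be removed from the data before the three-flavour relations are applied.
\item The pole forms (\ref{mod1}) and (\ref{mod2}) are estimates without a controlled error.
\end{itemize}

\end{document}
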